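\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}

\title[Sharp constants for Fourier-Wigner multipliers]{Sharp constants in the equivalence of Fourier and Fourier-Wigner multipliers}
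\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuelsen proved that a compactly supported function on $\R^{2d}$ is a Fourier multiplier on $L^p$ exactly when it is a Fourier-Wigner multiplier on the Schatten class $\cS^p$. We determine how the constants in this equivalence depend on the support. For a ball of radius $R\geq1$ and $1<p<\infty$, the best constant in each direction is of order $R^{d|1-2/p|}$. We treat all convex supports, and in one direction all pairs of exponents. Compact support can then be replaced by a polynomial weight of optimal order, but the weight cannot be dropped. In particular, we exhibit a trace class multiplier which is not the Fourier transform of a finite measure, answering a question of Samuelsen.
\end{abstract}
\maketitle

\section{Introduction}
A bounded function $m$ on phase space $\R^{2d}$ acts as a multiplier in two ways. On functions it gives the Fourier multiplier
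\[
T_m F=\F_\sigma(m\F_\sigma F),\qquad \F_\sigma F(\zeta)=\int_{\R^{2d}}F(z)e^{-2\pi i\sigma(\zeta,z)}\,dz,
\]
where $\sigma((x,\xi),(x',\xi'))=x'\cdot\xi-x\cdot\xi'$. On operators it gives the Fourier-Wigner multiplier
\[
\fT_mT=\F_W^{-1}(m\F_WT),\qquad \F_WT(z)=\tr(T\rho(-z)),
\]
where $\rho(x,\xi)f(t)=e^{-\pi ix\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x)$ acts on $L^2(\R^d)$. Write $\|m\|_{\cM_{p,q}}$ for the norm of $T_m:L^p\to L^q$ and $\|m\|_{\fM_{p,q}}$ for the norm of $\fT_m:\cS^p\to\cS^q$. The spaces $\cM_{p,q}$ and $\fM_{p,q}$ consist of the $m\in L^\infty$ for which these norms are finite, and we use a single index when $p=q$. We assume $p\leq q$ throughout, since both spaces are trivial for $q<p<\infty$.

The main theorem of Samuelsen \cite{S} says that a compactly supported $m$ belongs to $\cM_{p,q}$ if and only if it belongs to $\fM_{p,q}$. It turns the Bochner-Riesz conjecture on phase space into a statement about Schatten classes. The two norms are comparable up to an unspecified constant depending on the support. It is left open in \cite{S} whether $\cM_p=\fM_p$, and the case $p=1$ is posed there as a question.

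The best available information on the constant comes from comparing the $\cS^p$ norm of an operator with the $L^p$ norm of its Weyl symbol, when the Fourier transform of the symbol is supported in a ball of radius $R\geq1$. The comparison of Luef and Samuelsen \cite{LS} loses a factor $e^{cR^2}$. M\"uller \cite{M} reduced the loss to $R^{(5d+2)|1-2/p|}$, and Liu \cite{L} reduced it to $R^{(2d+1+\varepsilon)|1-2/p|}$. Applied to the input and to the output of a multiplier, Liu's theorem gives the equivalence on $L^p$ with the constant $R^{(4d+2+\varepsilon)|1-2/p|}$. The lower bounds in \cite{M,L} concern Weyl symbols, and do not show that any loss is needed for multipliers.

On quantum tori, Chen, Xu and Yin \cite{CXY} showed that the completely bounded multipliers are the same as on the ordinary torus. Ricard \cite{R} showed that this fails for bounded multipliers when the deformation parameter is irrational. His counterexamples are qualitative.

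We find the true size of the constant. For a convex body $K\subseteq\R^{2d}$, that is, a compact convex set with non-empty interior, put $K_0=\frac12(K-K)$ and
\[
K_0^\sigma=\{z:|\sigma(z,y)|\leq1\text{ for all }y\in K_0\},\qquad
N(K)=\left(\frac{|K_0|}{|K_0\cap K_0^\sigma|}\right)^{1/2}.
\]
The number $N(K)$ is invariant under translations and linear symplectic maps. It equals $R^{2d}$ for a ball of radius $R\geq1$. We also put
\[
\gamma=\gamma(p,q)=\Big(\frac1p-\frac12\Big)_++\Big(\frac12-\frac1q\Big)_+,
\]
so that $\gamma(p,p)=|1/p-1/2|$.

\begin{theorem}\label{thm:main}
Let $1\leq p\leq q\leq\infty$. There is a constant $C=C(d,p,q)$ such that, for every convex body $K$ and every $m\in L^\infty(\R^{2d})$ supported in $K$,
\begin{align}
\|m\|_{\cM_{p,q}}&\leq C\,N(K)^{\gamma}\,\|m\|_{\fM_{p,q}},\label{eq:A}\\
\|m\|_{\fM_{p,q}}&\leq C\,N(K)^{\gamma}\,\|m\|_{\cM_{p,q}}.\label{eq:B}
\end{align}
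Moreover, the following hold for every $K$.
\begin{enumerate}[i)]
\item For all $p\leq q$, the best constant in \eqref{eq:A} is at least $C^{-1}N(K)^\gamma$.
\item For $1<p=q<\infty$, the best constant in \eqref{eq:B} is at least $C^{-1}N(K)^\gamma$.
\end{enumerate}
\end{theorem}

If $p=1$ or $q=\infty$, then \eqref{eq:B} holds with constant $1$ by Werner-Young's inequality. So the theorem gives the order of growth in both directions whenever $p=q$. For a ball and $1<p<\infty$ that order is $R^{d|1-2/p|}$. We do not determine the best constant in \eqref{eq:B} for $1<p<q<\infty$; see Remark \ref{rem:off}.

The polynomial bound lets us replace compact support by a weight. Write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{theorem}\label{thm:weight}
Let $1\leq p\leq q\leq\infty$ and $s>2d\gamma$. There is a constant $C=C(d,p,q,s)$ such that, for all $m\in L^\infty(\R^{2d})$,
\[
\|\langle\cdot\rangle^{-s}m\|_{\cM_{p,q}}\leq C\|m\|_{\fM_{p,q}},\qquad
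\|\langle\cdot\rangle^{-s}m\|_{\fM_{p,q}}\leq C\|m\|_{\cM_{p,q}}.
\]
If $s<2d\gamma$, then the first inequality fails, and the second fails when $1<p=q<\infty$.
\end{theorem}

Among convex sets, the hypothesis of \cite{S} turns out to be necessary.

\begin{corollary}\label{cor:convex}
Let $p\neq2$, and let $K$ be an unbounded closed convex set with non-empty interior. Then some $m\in\fM_p\setminus\cM_p$ is supported in $K$. If $1<p<\infty$, then some $m\in\cM_p\setminus\fM_p$ is also supported in $K$.
\end{corollary}

Since $\cM_1$ consists of the Fourier transforms of finite measures, this answers Question 1 of \cite{S} in the negative. Section \ref{sec:trace} gives an explicit example.

\begin{corollary}\label{cor:trace}
For $d<s<2d$, the function $\langle z\rangle^{-s}\sin(\pi|z|^2)$ belongs to $\fM_1$, but it is not the Fourier transform of a finite measure.
\end{corollary}

As in \cite{S}, we pass between functions and operators by convolving with a rank-one operator. The new step is to choose this operator at random, and to estimate the four block matrices that arise in the second order noncommutative Khintchine inequality \cite{LP,HP}. One of the four requires an oscillatory estimate. The example for ii) is built from Pisier's multiplier which is bounded but not completely bounded \cite[Proposition 8.1.3]{P}. The idea of using a periodic symbol to make a quantum multiplier act on matrix-valued functions is due to Ricard \cite{R}. What we add is a construction that fits matrices of size about $N(K)$ into a multiplier supported in $K$.

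\section{Preliminaries}
We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $d$, on the exponents, and on fixed cut-off functions. We write $A\asymp B$ if $A\lesssim B\lesssim A$. Inner products are linear in the first variable, and $(f\otimes g)u=\langle u,g\rangle f$. Complex interpolation of Lebesgue and Schatten spaces, including vector-valued $L^2$ spaces, is used freely.

\subsection{Time-frequency analysis}
The facts in this subsection can be found in \cite{F}. We have
\begin{equation}\label{eq:cocycle}
\rho(z)\rho(y)=e^{\pi i\sigma(z,y)}\rho(z+y).
\end{equation}
The map $\F_W$ is unitary from $\cS^2$ to $L^2(\R^{2d})$, and $\F_W(f\otimes g)(z)=\langle f,\rho(z)g\rangle$. Let $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$. Then
\[
\V u(a)=\langle u,\rho(a)\varphi_0\rangle
\]
defines an isometry $\V:L^2(\R^d)\to L^2(\R^{2d})$, and $|\V\varphi_0(z)|^2=G(z):=e^{-\pi|z|^2}$.

Define the twisted translations by $\tau(z)h(y)=e^{\pi i\sigma(z,y)}h(y-z)$. By \eqref{eq:cocycle} we have $\F_W(\rho(z)T)=\tau(z)\F_WT$. If $h_1=\F_WX$ and $h_2=\F_WY$, it follows that $\langle\tau(-z)h_1,h_2\rangle=\F_W(XY^*)(z)$. This gives the twisted convolution inequality
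\begin{equation}\label{eq:twisted}
\int_{\R^{2d}}|\langle\tau(-z)h_1,h_2\rangle|^2\,dz\leq\|h_1\|_{L^2}^2\|h_2\|_{L^2}^2.
\end{equation}

\subsection{Operator convolutions}
Let $Pf(t)=f(-t)$ and $\alpha_z(T)=\rho(z)T\rho(-z)$. Werner's convolutions \cite{W} are
\[
F\star S=\int_{\R^{2d}}F(z)\alpha_z(S)\,dz,\qquad T\star S(z)=\tr(T\alpha_z(PSP)).
\]
For $F\in L^1$ and $S,T\in\cS^1$ they satisfy
\begin{equation}\label{eq:conv}
\F_W(F\star S)=\F_\sigma F\cdot\F_WS,\qquad \F_\sigma(T\star S)=\F_WT\cdot\F_WS.
\end{equation}
We need Werner-Young's inequality in the form
\begin{equation}\label{eq:young}
\|F\star S\|_{\cS^r}\leq\|F\|_{L^r}\|S\|_{\cS^1},\qquad \|T\star S\|_{L^r}\leq\|T\|_{\cS^r}\|S\|_{\cS^1},\qquad 1\leq r\leq\infty.
\end{equation}
See \cite{W}, or \cite[Section 2]{S} for the present normalisation.

\subsection{Multiplier norms}
To be precise about the endpoints, we define $\|m\|_{\cM_{p,q}}$ and $\|m\|_{\fM_{p,q}}$ as the least constants $C\in[0,\infty]$ in
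\[
\Big|\int m\,\F_\sigma F_1\,\overline{\F_\sigma F_2}\Big|\leq C\|F_1\|_{L^p}\|F_2\|_{L^{q'}},\qquad
\Big|\int m\,\F_WT_1\,\overline{\F_WT_2}\Big|\leq C\|T_1\|_{\cS^p}\|T_2\|_{\cS^{q'}},
\]
respectively, where $F_1,F_2\in L^1\cap L^\infty$ and $T_1,T_2\in\cS^1$. Most of the next lemma is contained in \cite{S}.

\begin{lemma}\label{lem:basic}
Let $\|\cdot\|_{p,q}$ be either of the two multiplier norms.
\begin{enumerate}[i)]
\item $\|\F_\sigma(\mu)\,m\|_{p,q}\leq\|\mu\|\,\|m\|_{p,q}$ for every finite measure $\mu$.
\item $\|m\|_{p,q}$ is unchanged if $m$ is composed with a translation or a linear symplectic map.
\item $\|m\|_{p,q}=\|m\|_{q',p'}$, and $\|m\|_{L^\infty}=\|m\|_{2,2}\leq\|m\|_{p,p}$.
\item $\|m\|_{\fM_{1,q}}\leq\|m\|_{\cM_{1,q}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translations and the maps $\alpha_z$ are isometries, which gives i). Part ii) is classical for functions. For operators it follows from $\F_W(\rho(z)T)=\tau(z)\F_WT$ and from conjugation by metaplectic operators. The isometries $F\mapsto\overline{F(-\,\cdot)}$ and $T\mapsto PT^*P$ conjugate the respective Fourier transforms. This gives the first identity in iii), and the rest of iii) follows from unitarity and interpolation. Finally, $\|m\|_{\cM_{1,q}}$ is the norm of $\F_\sigma m$ in $L^q$, or its total variation if $q=1$. Since $\fT_mT=\F_\sigma m\star T$, part iv) follows from \eqref{eq:young} and i).
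\end{proof}

Part i) will be combined with a standard estimate. If, after an invertible linear change of variables, $h$ is supported in a fixed cube and its derivatives up to order $2d+1$ are bounded by $M$, then
\begin{equation}\label{eq:bump}
\|\F_\sigma h\|_{L^1}\lesssim M.
\end{equation}

\subsection{Operator theory}
An array $x=(x_{jk})_{j,k\leq n}$ of operators determines four block operators: the column $\mathsf C(x)$ with $n^2$ entries, the row $\mathsf R(x)$ with $n^2$ entries, the matrix $\mathsf M(x)=(x_{jk})$, and the matrix $\mathsf M^t(x)=(x_{kj})$. Let $[x]_r$ be the largest of their $\cS^r$ norms. Throughout, $\epsilon_j$ and $\epsilon_k'$ are independent random signs.

\begin{theorem}[Lust-Piquard \cite{LP}]\label{thm:LP}
For $2\leq r<\infty$ and $x_{jk}\in\cS^r$,
\[
\Big(\E\Big\|\sum_{j,k}\epsilon_j\epsilon_k'x_{jk}\Big\|_{\cS^r}^r\Big)^{1/r}\leq C_r[x]_r.
\]
\end{theorem}
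The inequality in \cite{LP} bounds a single sum $\sum\epsilon_jx_j$ by the $\cS^r$ norms of the column and the row $(x_j)$. Applying it first in $j$ and then in $k$ gives the form above. For $r=\infty$ we use the following substitute.

\begin{theorem}[{Haagerup and Pisier \cite[Theorem 0.2]{HP}}]\label{thm:HP}
There is an absolute constant $C$ such that $[(\fT x_{jk})]_\infty\leq C\|\fT\|\,[x]_\infty$ for every bounded linear map $\fT$ between $C^*$-algebras and every finite array $x$ in its domain.
\end{theorem}

\subsection{Convex bodies}
For $R_1,\dots,R_d>0$, let $\bR$ be the diagonal map of $\R^{2d}$ which multiplies $x_j$ and $\xi_j$ by $R_j$. Put
\[
Q_\bR=\bR[-1,1]^{2d},\qquad N_\bR=\prod_{j=1}^d\max\{1,R_j\}^2.
\]

\begin{lemma}\label{lem:box}
For every convex body $K$ there are an affine symplectic map $\Phi$ and a box $Q_\bR$ with $Q_\bR\subseteq\Phi(K)\subseteq C_dQ_\bR$. Moreover, $N(K)\asymp N_\bR\gtrsim|K|$.
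\end{lemma}
\begin{proof}
By John's theorem, a translate of $K$ lies between a centred ellipsoid and its dilate by $2d$. By Williamson's theorem, a linear symplectic map takes this ellipsoid to one of the form $\{\sum_j(x_j^2+\xi_j^2)/r_j^2\leq1\}$. This gives the inclusions, and we may assume that $\Phi$ is the identity. Then $K_0$ and $K_0^\sigma$ agree with $Q_\bR$ and $Q_{\bR^{-1}}$ up to bounded dilations. Hence $|K|\asymp|K_0|\asymp\prod_jR_j^2$ and $|K_0\cap K_0^\sigma|\asymp\prod_j\min\{R_j,R_j^{-1}\}^2$.
\end{proof}

\section{Random windows and their basic properties}\label{sec:windows}
In this section all $R_j\geq1$, and we write $Q=Q_\bR$ and $N=N_\bR=\det\bR$. The boxes $Q_\nu=Q+2\bR\nu$, $\nu\in\Z^{2d}$, tile $\R^{2d}$. We denote their concentric dilates by $\lambda Q_\nu$. For fixed $\lambda$ these have bounded overlap.

Fix an even, smooth probability density $\theta$ which is supported in $[-2,2]^{2d}$ and positive in its interior. Let
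\[
c(z)=N^{-1/2}\theta(\bR^{-1}z)^{1/2}.
\]
Then $c$ is supported in $2Q$, $\|c\|_{L^2}=1$, and $\|c\|_{L^\infty}\lesssim N^{-1/2}$. Choose a real-valued orthonormal basis $(e_j)$ of $L^2(\R^{2d})$, and put
\[
f_j=\V^*(ce_j)=\int c(a)e_j(a)\rho(a)\varphi_0\,da.
\]
Parseval's identity gives
\begin{equation}\label{eq:bessel}
\sum_j|\langle u,f_j\rangle|^2=\|c\,\V u\|_{L^2}^2\lesssim N^{-1}\|u\|^2,\qquad \sum_j\|f_j\|^2=\|c\|_{L^2}^2=1.
\end{equation}
For $n\geq1$ we define the random rank-one operator
\[
S=f\otimes g,\qquad f=\sum_{j\leq n}\epsilon_jf_j,\qquad g=\sum_{k\leq n}\epsilon_k'f_k.
\]
All estimates below are uniform in $n$. The functions
\[
w_n(z)=\E|\F_WS(z)|^2=\sum_{j,k\leq n}|\langle f_j,\rho(z)f_k\rangle|^2
\]
increase to a limit $w$.

\begin{lemma}\label{lem:w}
We have $Nw=\eta*G$, where $\eta=(\theta*\theta)(\bR^{-1}\cdot)$ is supported in $4Q$. In particular $w\lesssim N^{-1}$. There is a function $\kappa$ with $\|\F_\sigma\kappa\|_{L^1}\lesssim1$ and $N\kappa w=1$ on $Q$.
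\end{lemma}
\begin{proof}
Using the first identity in \eqref{eq:bessel} twice, we get
\[
w(z)=\iint c(a)^2c(b)^2|\langle\rho(a)\varphi_0,\rho(z)\rho(b)\varphi_0\rangle|^2\,da\,db=(c^2*c^2*G)(z).
\]
Thus $Nw=\eta*G$, and
\[
Nw(\bR z)=\int(\theta*\theta)(z-\bR^{-1}y)\,G(y)\,dy.
\]
Each derivative of this function is bounded independently of $\bR$. The function is also bounded below on $[-2,2]^{2d}$, because $\theta*\theta$ is positive on $[-3,3]^{2d}$ and all $R_j\geq1$. Let $\psi\in C_c^\infty((-2,2)^{2d})$ equal $1$ on $[-1,1]^{2d}$. By \eqref{eq:bump}, we may take $\kappa=\psi(\bR^{-1}\cdot)/(Nw)$.
\end{proof}

The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:B}
For $U_1,U_2\in L^2(\R^{2d}\times\R^{2d})$ let
\[
B(U_1,U_2)(z)=\iint e^{\pi i\sigma(z,b-a)}\,U_1(a+z,b)\,\overline{U_2(a,b+z)}\,da\,db.
\]
If $U_1(a,b)=0$ for $b\notin2Q$ and $U_2(a,b)=0$ for $a\notin2Q$, then
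\[
\|B(U_1,U_2)\|_{L^1}\lesssim N^{1/2}\|U_1\|_{L^2}\|U_2\|_{L^2}.
\]
\end{lemma}
\begin{proof}
We first prove an $L^2$ bound, which needs no support condition. For a function $U$ put $U^s(y)=U\big(\frac{s+y}{\sqrt2},\frac{s-y}{\sqrt2}\big)$. Substitute
\[
z=\frac{\zeta}{\sqrt2},\qquad a=\frac{s+y}{\sqrt2},\qquad b+z=\frac{s-y}{\sqrt2}.
\]
Then $da\,db=ds\,dy$ and $\sigma(z,b-a)=-\sigma(\zeta,y)$. Hence
\[
B(U_1,U_2)(\zeta/\sqrt2)=\iint e^{-\pi i\sigma(\zeta,y)}U_1^s(y+\zeta)\overline{U_2^s(y)}\,dy\,ds=\int\langle\tau(-\zeta)U_1^s,U_2^s\rangle\,ds.
\]
Minkowski's inequality, \eqref{eq:twisted} and Cauchy-Schwarz give
\[
\|B(U_1,U_2)\|_{L^2}\leq\int\|U_1^s\|_{L^2}\|U_2^s\|_{L^2}\,ds\leq\|U_1\|_{L^2}\|U_2\|_{L^2}.
\]

Now assume the support condition. In the integral defining $B$ only $a,b\in2Q$ contribute. If $z\in Q_\nu$, then $a+z$ and $b+z$ lie in $3Q_\nu$. So on $Q_\nu$ we have $B(U_1,U_2)=B(U_{1,\nu},U_{2,\nu})$, where
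\[
U_{1,\nu}(a,b)=\chi_{3Q_\nu}(a)U_1(a,b),\qquad U_{2,\nu}(a,b)=\chi_{3Q_\nu}(b)U_2(a,b).
\]
By the $L^2$ bound and bounded overlap,
\[
\|B(U_1,U_2)\|_{L^1}\leq|Q|^{1/2}\sum_\nu\|U_{1,\nu}\|_{L^2}\|U_{2,\nu}\|_{L^2}\lesssim N^{1/2}\|U_1\|_{L^2}\|U_2\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
Let $F\in L^1\cap L^\infty$ and $x_{jk}=F\star(f_j\otimes f_k)$ for $j,k\leq n$. Then
\[
[x]_r\lesssim N^{-1/2}\|F\|_{L^r},\qquad 2\leq r\leq\infty.
\]
\end{lemma}
\begin{proof}
The four block operators depend linearly on $F$, so it is enough to treat $r=2$ and $r=\infty$. By \eqref{eq:conv}, each of them has squared Hilbert-Schmidt norm $\int w_n|\F_\sigma F|^2\lesssim N^{-1}\|F\|_{L^2}^2$.

Now let $r=\infty$ and $\|F\|_{L^\infty}\leq1$. We have
\[
\langle x_{jk}u,v\rangle=\int F(z)\langle u,\rho(z)f_k\rangle\langle\rho(z)f_j,v\rangle\,dz.
\]
The unitarity of $\F_W$ and \eqref{eq:bessel} give
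\begin{gather}
\int\sum_k|\langle u,\rho(z)f_k\rangle|^2\,dz\leq\|u\|^2,\label{eq:I}\\
\int\Big|\sum_j\langle v_j,\rho(z)f_j\rangle\Big|^2dz=\Big\|\sum_jv_j\otimes f_j\Big\|_{\cS^2}^2\lesssim N^{-1}\sum_j\|v_j\|^2.\label{eq:II}
\end{gather}
For the last step, factor $\sum v_j\otimes f_j$ through the map $u\mapsto(\langle u,f_j\rangle)_j$, which has norm $\lesssim N^{-1/2}$.

For the column, apply Cauchy-Schwarz in $(z,k)$, followed by \eqref{eq:I} and \eqref{eq:II}. This gives
\[
\Big|\sum_{j,k}\langle x_{jk}u,v_{jk}\rangle\Big|\lesssim N^{-1/2}\|u\|\Big(\sum_{j,k}\|v_{jk}\|^2\Big)^{1/2},
\]
so $\|\mathsf C(x)\|\lesssim N^{-1/2}$. The same bound holds for $\mathsf R(x)$, since $x_{jk}^*=\overline F\star(f_k\otimes f_j)$.

For the two matrices, let $\sum\|u_j\|^2=\sum\|v_j\|^2=1$. Cauchy-Schwarz and two applications of \eqref{eq:II} give $|\sum_{j,k}\langle x_{jk}u_k,v_j\rangle|\lesssim N^{-1}$. Hence $\|\mathsf M(x)\|\lesssim N^{-1}$.

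It remains to bound $\mathsf M^t(x)$. By \eqref{eq:cocycle},
\begin{align*}
\langle u_j,\rho(z)f_k\rangle&=\int c(a)e_k(a)e^{-\pi i\sigma(z,a)}\,\V u_j(a+z)\,da,\\
\langle\rho(z)f_j,v_k\rangle&=\int c(b)e_j(b)e^{\pi i\sigma(z,b)}\,\overline{\V v_k(b+z)}\,db.
\end{align*}
Therefore $\sum_{j,k}\langle x_{jk}u_j,v_k\rangle=\int F\cdot B(U_1,U_2)$, where
\[
U_1(a,b)=c(b)\sum_j\V u_j(a)\,e_j(b),\qquad U_2(a,b)=c(a)\sum_ke_k(a)\,\V v_k(b).
\]
Both functions have $L^2$ norm at most $\|c\|_{L^\infty}\lesssim N^{-1/2}$, and they satisfy the support condition of Lemma \ref{lem:B}. Thus $\|\mathsf M^t(x)\|\lesssim N^{1/2}N^{-1}=N^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:random}
Let $1\leq r<\infty$ and $e(r)=\min\{1/2,1/r'\}$. For $F\in L^1\cap L^\infty$ and $T\in\cS^1$,
\[
\big(\E\|F\star S\|_{\cS^r}^2\big)^{1/2}\lesssim N^{-e(r)}\|F\|_{L^r},\qquad
\big(\E\|T\star S\|_{L^r}^2\big)^{1/2}\lesssim N^{-e(r)}\|T\|_{\cS^r}.
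\]
\end{prop}
\begin{proof}
For $r=1$ both bounds follow from \eqref{eq:young}, since $\E\|S\|_{\cS^1}^2=\E\|f\|^2\,\E\|g\|^2\leq1$. For $r=2$ they follow from \eqref{eq:conv} and $w_n\lesssim N^{-1}$. Interpolation covers $1<r<2$.

Let $2<r<\infty$. The first bound follows from Theorem \ref{thm:LP} and Lemma \ref{lem:four}. For the second, note that $T\star S(z)=\langle T\rho(z)Pf,\rho(z)Pg\rangle$. The scalar case of Theorem \ref{thm:LP} and \eqref{eq:bessel} give
\begin{align*}
\big(\E|T\star S(z)|^r\big)^{2/r}&\lesssim\sum_{j,k}|\langle T\rho(z)Pf_j,\rho(z)Pf_k\rangle|^2\\
&\lesssim N^{-1}\sum_j\|T\rho(z)Pf_j\|^2=N^{-1}\,(T^*T)\star D(z),
\end{align*}
where $D=\sum_jf_j\otimes f_j$ has trace norm $1$. Raise this to the power $r/2$ and integrate in $z$. By \eqref{eq:young}, $\|(T^*T)\star D\|_{L^{r/2}}\leq\|T\|_{\cS^r}^2$, so $\E\|T\star S\|_{L^r}^r\lesssim N^{-r/2}\|T\|_{\cS^r}^r$.
\end{proof}

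The weight $w$ also yields a criterion for trace class multipliers, which will supply our examples.

\begin{prop}\label{prop:criterion}
Let $m$ be smooth and supported in $Q$. Suppose that the derivatives of $m(\bR^{-1}\cdot)$ up to order $2d+1$ are bounded by $1$. Then $\|m\|_{\fM_1}\lesssim N^{1/2}$.
\end{prop}
\begin{proof}
We first claim that, if $h\in L^1$ is supported in a translate of $Q$, then
\begin{equation}\label{eq:claim}
\|Nw\,\F_\sigma h\|_{\fM_1}\lesssim N^{1/2}\|\F_\sigma h\|_{L^\infty}.
\end{equation}
By Lemma \ref{lem:basic} i), we may assume that $h$ is supported in $Q$.

For $X\in\cS^1$ let $K_X(a,b)=\langle X\rho(b)\varphi_0,\rho(a)\varphi_0\rangle$, which belongs to $L^2(\R^{4d})$. Fix $y$ and put $S_y=\rho(y)\varphi_0\otimes\varphi_0$. Up to a unimodular factor independent of $X$, the number $K_X(b+y,b)$ equals $\langle X,\alpha_b(S_y)\rangle_{\cS^2}$. By \eqref{eq:conv}, the latter function of $b$ has symplectic Fourier transform $\F_WX\,\overline{\F_WS_y}$. Also $|\F_WS_y|^2=G(\cdot-y)$. Apply Plancherel's theorem in $b$ and integrate against $\eta(y)$. By Lemma \ref{lem:w} we obtain
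\begin{equation}\label{eq:kernel}
\int Nw\,\F_WY\,\overline{\F_WX}=\iint\eta(a-b)K_Y(a,b)\overline{K_X(a,b)}\,da\,db,\qquad X,Y\in\cS^1.
\end{equation}

To prove \eqref{eq:claim} it suffices to test on rank-one operators. So let $Y=h\star(u\otimes v)$, where $u,v$ are unit vectors, and let $\|X\|_{\cS^\infty}\leq1$. By \eqref{eq:cocycle},
\[
K_Y(a,b)=\int h(z)e^{\pi i\sigma(z,a-b)}\,\V u(a-z)\,\overline{\V v(b-z)}\,dz.
\]
For each fixed value of $a-b$ this is a convolution with a modulation of $h$. Hence the operation taking $\V u(a)\overline{\V v(b)}$ to $K_Y(a,b)$ has norm at most $\|\F_\sigma h\|_{L^\infty}$ on $L^2(\R^{4d})$. For $(a,b)\in5Q_\nu\times Q_\nu$, it only involves the values of $\V u$ and $\V v$ on $6Q_\nu$. Thus
\[
\|K_Y\|_{L^2(5Q_\nu\times Q_\nu)}\leq\|\F_\sigma h\|_{L^\infty}\|\V u\|_{L^2(6Q_\nu)}\|\V v\|_{L^2(6Q_\nu)}.
\]
On the other hand,
\[
\|K_X\|_{L^2(\R^{2d}\times Q_\nu)}^2=\int_{Q_\nu}\|X\rho(b)\varphi_0\|^2\,db\leq|Q|.
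\]
The function $\eta(a-b)$ is bounded, and vanishes outside the union of the sets $5Q_\nu\times Q_\nu$. Summing over $\nu$ by Cauchy-Schwarz, we see that \eqref{eq:kernel} is $O(N^{1/2}\|\F_\sigma h\|_{L^\infty})$. This proves \eqref{eq:claim}.

Now choose $\vartheta\in C_c^\infty((-1,1)^{2d})$ with $\sum_{\nu\in\Z^{2d}}\vartheta(\cdot-\nu)=1$, and put $h_\nu=\vartheta(\bR^{-1}\cdot-\nu)\,\F_\sigma m$. Each $h_\nu$ is supported in a translate of $Q$. Since $\sigma(\zeta,\bR y)=\sigma(\bR\zeta,y)$, we have
\[
\F_\sigma h_\nu(z)=\int m(z-\bR^{-1}y)\,\F_\sigma\vartheta(y)\,e^{-2\pi i\sigma(y,\nu)}\,dy.
\]
Integration by parts gives $\|\F_\sigma h_\nu\|_{L^\infty}\lesssim\langle\nu\rangle^{-2d-1}$. Finally, $m=\kappa\sum_\nu Nw\,\F_\sigma h_\nu$ with uniform convergence. The result follows from \eqref{eq:claim} and Lemma \ref{lem:basic} i).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
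By Lemma \ref{lem:basic} ii) and Lemma \ref{lem:box}, it is enough to prove the theorem for the boxes $Q=Q_\bR$, with $N=N_\bR$ in place of $N(K)$.

\subsection{The upper bounds}
Replacing each $R_j$ by $\max\{1,R_j\}$ enlarges $Q$ and does not change $N$. So we may use the results of Section \ref{sec:windows}. If $m$ is supported in $Q$, then $m=N\kappa wm$. By Lemma \ref{lem:basic} i) and dominated convergence, it suffices to prove, uniformly in $n$, that
\begin{equation}\label{eq:goal}
\|w_nm\|_{\cM_{p,q}}\lesssim N^{\gamma-1}\|m\|_{\fM_{p,q}},\qquad \|w_nm\|_{\fM_{p,q}}\lesssim N^{\gamma-1}\|m\|_{\cM_{p,q}}.
\end{equation}
By \eqref{eq:conv} and the definition of $w_n$,
\begin{align*}
\int w_nm\,\F_\sigma F_1\,\overline{\F_\sigma F_2}&=\E\,\langle\fT_m(F_1\star S),F_2\star S\rangle_{\cS^2},\\
\int w_nm\,\F_WT_1\,\overline{\F_WT_2}&=\E\,\langle T_m(T_1\star S),T_2\star S\rangle_{L^2}.
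\end{align*}
Suppose that $p<\infty$ and $q>1$. Apply Cauchy-Schwarz to the expectations, and use Proposition \ref{prop:random} with $r=p$ and $r=q'$. This gives \eqref{eq:goal}, because $e(p)+e(q')=1-\gamma$.

Only $p=q=1$ and $p=q=\infty$ remain. In these cases \eqref{eq:B} follows from Lemma \ref{lem:basic} iii) and iv). For \eqref{eq:A}, we may assume by duality that $p=q=\infty$ and $m\in\fM_\infty$. Then $\fT_m$ extends to the $C^*$-algebra of compact operators, with norm $\|m\|_{\fM_\infty}$. Put $x_{jk}=F_1\star(f_j\otimes f_k)$ and $y_{jk}=F_2\star(f_j\otimes f_k)$. We have
\[
\mathsf M(y)=\int F_2(z)\,\Psi_z\otimes\Psi_z\,dz,\qquad \Psi_z=(\rho(z)f_j)_{j\leq n},\qquad\|\Psi_z\|\leq1,
\]
so $\|\mathsf M(y)\|_{\cS^1}\leq\|F_2\|_{L^1}$. Theorem \ref{thm:HP} and Lemma \ref{lem:four} now give
\begin{align*}
\Big|\int w_nm\,\F_\sigma F_1\,\overline{\F_\sigma F_2}\Big|=\Big|\sum_{j,k}\langle\fT_mx_{jk},y_{jk}\rangle_{\cS^2}\Big|
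&\leq[(\fT_mx_{jk})]_\infty\,\|\mathsf M(y)\|_{\cS^1}\\
&\lesssim N^{-1/2}\|m\|_{\fM_\infty}\|F_1\|_{L^\infty}\|F_2\|_{L^1}.
\end{align*}
Since $\gamma(\infty,\infty)=1/2$, this is the first bound in \eqref{eq:goal}. The proof of \eqref{eq:A} and \eqref{eq:B} is complete. \qed

\subsection{Proof of i)}\label{sec:i}
Now the $R_j>0$ are arbitrary. Write $z=(z',z'')$, where $z'$ collects the pairs $(x_j,\xi_j)$ with $R_j\geq1$ and $z''$ collects the others. Either group may be empty. Let $\delta=\prod_{R_j<1}R_j^2$, so that $\det\bR=N\delta$. Fix $\beta_0\in C_c^\infty((-1,1)^2)$ with $0\leq\beta_0\leq1$ and $\beta_0(0)=1$, and put
\[
\beta(z)=\prod_j\beta_0(x_j/R_j,\xi_j/R_j)=\beta'(z')\beta''(z'').
\]

We first show that
\begin{equation}\label{eq:small}
\|m\|_{\fM_{p,q}}\lesssim\delta^{1/p-1/q}\qquad\text{if }|m|\leq\chi_Q\text{ and }p\leq2\leq q.
\end{equation}
Fix $z''$, and expand $u$ and $\rho(0,z'')v$ in an orthonormal basis in the second group of variables. This gives $\F_W(u\otimes v)(z',z'')=\sum_k\langle u_k,\rho(z')v_k\rangle$, with $\sum\|u_k\|^2=\|u\|^2$ and $\sum\|v_k\|^2=\|v\|^2$. The norm of this function in $L^2(dz')$ is at most $\sum\|u_k\|\|v_k\|\leq\|u\|\|v\|$. Integrating in $z''$, we get $\|\chi_Q\F_WT\|_{L^2}\lesssim\delta^{1/2}\|T\|_{\cS^1}$. By interpolation,
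\[
\|\chi_Q\F_WT\|_{L^2}\lesssim\delta^{1/r-1/2}\|T\|_{\cS^r},\qquad1\leq r\leq2.
\]
Using this with $r=p$ and $r=q'$, together with Cauchy-Schwarz, proves \eqref{eq:small}.

\emph{The case $p\leq2\leq q$.} Scaling gives $\|\beta\|_{\cM_{p,q}}\asymp(N\delta)^{1/p-1/q}$. By \eqref{eq:small}, we have $\|\beta\|_{\cM_{p,q}}\gtrsim N^{1/p-1/q}\|\beta\|_{\fM_{p,q}}$. Here $1/p-1/q=\gamma$, as required.

\emph{The case $p\leq q<2$.} Let $m(z)=e^{\pi i|z'|^2}\beta(z)$. Choose a smooth cut-off $\psi(z'')$ which equals $1$ on the unit box and is supported in its double. Then $m=m_1\beta''$, where
\[
m_1(z)=e^{\pi i|z'|^2}\beta'(z')\psi(z'').
\]
A fixed multiple of $m_1$ satisfies the hypothesis of Proposition \ref{prop:criterion} for the parameters $2\max\{1,R_j\}$. The function $z\mapsto\beta''(z'')$ is the Fourier transform of a measure of norm $O(1)$. Hence $\|m\|_{\fM_1}\lesssim N^{1/2}$.

For $q>1$ we interpolate this bound with \eqref{eq:small} for a pair $(r,2)$. The interpolation parameter is $t=2-2/q$, and $r\in[1,2]$ is determined by $t(1/r-1/2)=1/p-1/q$. Thus, for all $1\leq p\leq q<2$,
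\begin{equation}\label{eq:qu}
\|m\|_{\fM_{p,q}}\lesssim N^{1/q-1/2}\delta^{1/p-1/q}.
\end{equation}

For the classical norm, test on $F=\F_\sigma\beta$, which satisfies $\|F\|_{L^p}\asymp(N\delta)^{1-1/p}$. Let $H=T_mF=\F_\sigma(e^{\pi i|z'|^2}\beta^2)$. Then $\|H\|_{L^2}^2\asymp N\delta$. The Fourier transform of $e^{\pi i|z'|^2}$ in $z'$ is unimodular, so
\[
\|H\|_{L^\infty}\leq\|\F_\sigma((\beta')^2)\|_{L^1}\|(\beta'')^2\|_{L^1}\lesssim\delta.
\]
It follows that $\|H\|_{L^q}^q\geq\|H\|_{L^2}^2\|H\|_{L^\infty}^{q-2}\gtrsim N\delta^{q-1}$, and hence
\[
\|m\|_{\cM_{p,q}}\gtrsim N^{1/p+1/q-1}\delta^{1/p-1/q}.
\]
Dividing by \eqref{eq:qu}, we obtain the ratio $N^{1/p-1/2}=N^\gamma$.

\emph{The case $2<p\leq q$} follows from Lemma \ref{lem:basic} iii), since $\gamma(q',p')=\gamma(p,q)$. \qed

\subsection{Proof of ii)}
For $p=2$ the two norms agree, so by duality we may assume that $1<p<2$. The next lemma is a quantitative version of Pisier's example \cite[Proposition 8.1.3]{P}. It is transferred to $\Z$ by a standard triangular cut-off, as in Jodeit \cite{J}. Let $\cS^p_n$ denote the $n\times n$ matrices with the Schatten norm.

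\begin{lemma}\label{lem:pisier}
Let $1<p<2$ and $n\geq1$. There is a finitely supported $\mu:\Z\to\mathbb C$ such that convolution with $\mu$ has norm $\lesssim1$ on $\ell^p(\Z)$, and norm at least $\frac12n^{1/p-1/2}$ on $\ell^p(\Z;\cS^p_n)$.
\end{lemma}
\begin{proof}
Take distinct primes $p_1,\dots,p_{2n}$, and let $M$ be their product. Put $\chi_j(\ell)=e^{2\pi i\ell/p_j}$ and $\chi_k'=\chi_{n+k}$ for $j,k\leq n$. By the Chinese remainder theorem, these $2n$ characters are independent random variables of mean zero on $\Z/M\Z$ with its uniform probability measure. By Khintchine's inequality, applied twice, the $L^{p'}$ and $L^2$ norms are uniformly equivalent on the span of the products $\chi_j\chi_k'$. By duality, the orthogonal projection onto this span maps $L^p$ to $L^2$ with norm $\lesssim1$.

Let $\Theta$ be the operator which multiplies $\chi_j\chi_k'$ by $e^{2\pi ijk/n}$ and annihilates all other characters. Then $\|\Theta h\|_{L^p}\leq\|\Theta h\|_{L^2}\lesssim\|h\|_{L^p}$. Write $\Theta h(\ell)=\sum_{\ell'\bmod M}\Theta_{\ell-\ell'}h(\ell')$, and define
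\[
\mu_\ell=(1-|\ell|/M)_+\,\Theta_\ell,\qquad\ell\in\Z.
\]
There are $M$ partitions of $\Z$ into intervals of length $M$. For each of them, consider the operator which applies $\Theta$ on every interval. The average of these $M$ operators is convolution with $\mu$. This proves the scalar bound.

Since $\sum_{k\in\Z}\mu_{\ell+kM}=\Theta_\ell$, we have $\mu*h=\Theta h$ for every $M$-periodic $h$. Take the matrix-valued function $h(\ell)=(\chi_j(\ell)\chi_k'(\ell))_{j,k}$. Each $h(\ell)$ has rank one and $\cS^p$ norm $n$. Each $\Theta h(\ell)$ is $\sqrt n$ times a unitary matrix, and so has norm $n^{1/2+1/p}$. Let $X$ equal $h$ on $[-2M,2M]$ and vanish elsewhere. Then $\mu*X=\Theta h$ on $[-M,M]$, which gives the lower bound.
\end{proof}

We have $\|\prod_jm_j(x_j,\xi_j)\|_{\cM_p}\leq\prod_j\|m_j\|_{\cM_p}$ by Fubini's theorem. Testing on tensor products of operators gives $\|\prod_jm_j(x_j,\xi_j)\|_{\fM_p}\geq\prod_j\|m_j\|_{\fM_p}$. So it is enough to treat $d=1$. Given $R>0$, we must find $m$ supported in $[-R,R]^2$ with
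\begin{equation}\label{eq:d1}
\|m\|_{\cM_p}\lesssim1,\qquad\|m\|_{\fM_p}\gtrsim\max\{1,R\}^{2/p-1}.
\end{equation}
Let $\beta=\beta_0(\cdot/R)$ and $h=\F_\sigma\beta_0$. Fix $\varepsilon\in(0,1)$ with $6\pi\varepsilon\int|z||h(z)|\,dz\leq1/2$. If $R\leq1/\varepsilon$, then $m=\beta$ satisfies \eqref{eq:d1} by Lemma \ref{lem:basic} i) and iii). We therefore assume that $L:=\varepsilon R\geq1$.

Put $n=\lfloor L^2\rfloor$, and let $E\subseteq L^2(\R)$ be the span of the functions $\chi_{[0,L]}(t)\sin(\pi jt/L)$, $1\leq j\leq n$. Every $u\in E$ belongs to $H^1(\R)$, and satisfies $\|tu\|\leq L\|u\|$ and $\|u'\|\leq\pi L\|u\|$. Since $\rho(x,\xi)=\rho(0,\xi/2)\rho(x,0)\rho(0,\xi/2)$, it follows that
\[
\|\rho(z)u-u\|\leq(2\pi|\xi|+\pi|x|)L\|u\|\leq3\pi L|z|\,\|u\|.
\]
Identify $\cS^p_n$ with the operators on $E$, extended by zero on $E^\perp$. For such an operator $Y$ we obtain
\begin{equation}\label{eq:move}
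\|\alpha_z(Y)-Y\|_{\cS^p}\leq6\pi L|z|\,\|Y\|_{\cS^p}.
\end{equation}

Let $\lambda=(3L,0)$. For a finitely supported sequence $X=(X_\ell)$ in $\cS^p_n$, put
\[
\iota X=\sum_\ell\alpha_{\ell\lambda}(X_\ell).
\]
This operator is block diagonal with respect to the intervals $[-L,2L]+3L\ell$. Hence $\iota$ is an isometry from $\ell^p(\Z;\cS^p_n)$ into $\cS^p$. For $|z|\leq L$, the operator
\[
\alpha_z(\iota X)-\iota X=\sum_\ell\alpha_{\ell\lambda}\big(\alpha_z(X_\ell)-X_\ell\big)
\]
is block diagonal with respect to the same intervals, so \eqref{eq:move} holds for $Y=\iota X$. For $|z|>L\geq1$ it holds trivially. Now $\fT_\beta Y=\int R^2h(Rz)\alpha_z(Y)\,dz$ and $\int h=1$. By the choice of $\varepsilon$,
\begin{equation}\label{eq:half}
\|\fT_\beta(\iota X)-\iota X\|_{\cS^p}\leq\tfrac12\|\iota X\|_{\cS^p}.
\end{equation}

Take $\mu$ from Lemma \ref{lem:pisier}, and define
\[
m=\beta\cdot\F_\sigma\Big(\sum_\ell\mu_\ell\,\delta_{\ell\lambda}\Big),
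\]
where $\delta_{\ell\lambda}$ is the unit mass at $\ell\lambda$. On each coset of $\Z\lambda$, convolution with this measure acts as convolution with $\mu$. Hence $\|m\|_{\cM_p}\lesssim1$. On the other hand, $\fT_m(\iota X)=\fT_\beta(\iota(\mu*X))$, so \eqref{eq:half} gives
\[
\|\fT_m(\iota X)\|_{\cS^p}\geq\tfrac12\|\mu*X\|_{\ell^p(\Z;\cS^p_n)}.
\]
Thus $\|m\|_{\fM_p}\geq\frac14n^{1/p-1/2}\gtrsim R^{2/p-1}$. This proves \eqref{eq:d1}, and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:off}
For $p<q$ the factor in \eqref{eq:B} is not always needed, even when $1<p<q<\infty$. Let $m$ be compactly supported, let $k\geq1$ be an integer, and put $A=\fT_mT$ and $h=m\F_WT$. Then $\|A\|_{\cS^{2k}}^k$ is the Hilbert-Schmidt norm of the product $AA^*A\cdots$ with $k$ factors. The Fourier-Wigner transform of this product is a twisted convolution, which is dominated by the corresponding ordinary convolution of absolute values. Hence $\|A\|_{\cS^{2k}}\leq\|\F_\sigma|h|\,\|_{L^{2k}}$. Since $|h|=mg$ for some $g$ with $\|g\|_{L^2}\leq\|T\|_{\cS^2}$, this familiar majorant argument gives $\|m\|_{\fM_{2,2k}}\leq\|m\|_{\cM_{2,2k}}$.
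\end{remark}

\section{Multipliers without compact support}
Fix a smooth dyadic partition of unity $1=\sum_{j\geq0}\psi_j$. Here $\psi_0$ is supported in $\{|z|\leq2\}$, and for $j\geq1$ the function $\psi_j$ is a dilate of $\psi_1$ supported in $\{2^{j-1}\leq|z|\leq2^{j+1}\}$.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By \eqref{eq:bump}, we have $\|\F_\sigma(\psi_j\langle\cdot\rangle^{-s})\|_{L^1}\lesssim2^{-js}$. Theorem \ref{thm:main} and Lemma \ref{lem:basic} i) give
\[
\|\langle\cdot\rangle^{-s}m\|_{\cM_{p,q}}\leq\sum_j\|\psi_j\langle\cdot\rangle^{-s}m\|_{\cM_{p,q}}\lesssim\sum_j2^{j(2d\gamma-s)}\|m\|_{\fM_{p,q}}.
\]
The series converges for $s>2d\gamma$. The same argument applies with the two norms interchanged.

Conversely, suppose that the first inequality holds for some $s$. Let $m$ be supported in a ball of radius $R\geq1$ whose centre has length $4R$. Let $\beta$ be a smooth cut-off at scale $R$, equal to $1$ on this ball and supported in its double. Then $\|\F_\sigma(\beta\langle\cdot\rangle^s)\|_{L^1}\lesssim R^s$, so
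\[
\|m\|_{\cM_{p,q}}\lesssim R^s\|\langle\cdot\rangle^{-s}m\|_{\cM_{p,q}}\lesssim R^s\|m\|_{\fM_{p,q}}.
\]
Theorem \ref{thm:main} i) forces $s\geq2d\gamma$. For the second inequality, use Theorem \ref{thm:main} ii) in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
The norms of $\cM_p$ and $\fM_p$ dominate the $L^\infty$ norm, and are lower semicontinuous with respect to it. So the multipliers of either kind supported in $K$ form a Banach space which is continuously embedded in $L^\infty$. By the closed graph theorem, an inclusion between these two spaces would be bounded. But $K$ contains convex bodies $K'$ of arbitrarily large volume, and $N(K')\gtrsim|K'|$ by Lemma \ref{lem:box}. Since $\gamma(p,p)>0$, parts i) and ii) of Theorem \ref{thm:main} exclude the respective inclusions.
\end{proof}

\section{Trace class multipliers}\label{sec:trace}
It is asked in \cite[Section 5]{S} whether $\sin(\pi|z|^2)$ is a trace class multiplier. The following proposition shows that it is not. Its case $p=1$ also contains Corollary \ref{cor:trace}.

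\begin{prop}
Let $1\leq p\leq\infty$, $\gamma=|1/p-1/2|$, $s\geq0$, and $m_s(z)=\langle z\rangle^{-s}\sin(\pi|z|^2)$.
\begin{enumerate}[i)]
\item If $s>2d\gamma$, then $m_s\in\fM_p$.
\item If $s<2d\gamma$, then $m_s\notin\fM_p$.
\item If $s<4d\gamma$, then $m_s\notin\cM_p$.
\end{enumerate}
\end{prop}
\begin{proof}
By duality we may assume that $p\leq2$. The derivatives of $\psi_jm_s$ of order $k$ are $O(2^{j(k-s)})$. Proposition \ref{prop:criterion} therefore gives $\|\psi_jm_s\|_{\fM_1}\lesssim2^{j(d-s)}$. Also $\|\psi_jm_s\|_{\fM_2}\lesssim2^{-js}$. By interpolation, $\|\psi_jm_s\|_{\fM_p}\lesssim2^{j(2d\gamma-s)}$, and summing over $j$ proves i).

For the other two parts, let $j$ be large and $R=2^j$. We test $\psi_jm_0$ on $F=\F_\sigma\psi_j$, as in Section \ref{sec:i}. The image $H=\F_\sigma(\psi_j^2m_0)$ satisfies $\|H\|_{L^\infty}\lesssim1$ and $\|H\|_{L^2}^2\asymp R^{2d}$. Hence $\|H\|_{L^p}\gtrsim R^{2d/p}$, whereas $\|F\|_{L^p}\asymp R^{2d(1-1/p)}$. Together with \eqref{eq:A}, this gives
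\[
\|\psi_jm_0\|_{\cM_p}\gtrsim R^{4d\gamma},\qquad\|\psi_jm_0\|_{\fM_p}\gtrsim R^{2d\gamma}.
\]
Since $\psi_jm_0=(\psi_j\langle\cdot\rangle^s)m_s$, Lemma \ref{lem:basic} i) and \eqref{eq:bump} yield
\[
\|m_s\|_{\cM_p}\gtrsim R^{4d\gamma-s},\qquad\|m_s\|_{\fM_p}\gtrsim R^{2d\gamma-s}.
\]
Letting $j\to\infty$ proves ii) and iii).
\end{proof}

Thus $\cM_1$ is a proper subspace of $\fM_1$. By Theorem \ref{thm:weight}, every trace class multiplier becomes the Fourier transform of a finite measure after multiplication by $\langle z\rangle^{-s}$ with $s>d$, and no exponent $s<d$ has this property. Two points are not settled here.

\begin{question}
What is the best constant in \eqref{eq:B} for general $1<p<q<\infty$? For which $p$ and $q$ does Theorem \ref{thm:weight} hold at the endpoint $s=2d\gamma$?
\end{question}

\end{document}
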